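# Soliton Resolution for Real-Spectrum Darboux Solutions of Arbitrary Order in the Vector Fokas–Lenells System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Darboux transformations of arbitrary order at real multiple spatial roots of the $n$-component Fokas–Lenells system on a noncritical plane wave. Such roots have multiplicity two or three for every $n$. We parametrize all Darboux data supported on them and show that the resulting fields are globally smooth. We then determine their long-time behavior uniformly in space. At a triple root, every solution of order $N$ resolves into exactly $N$ identical algebraic solitons. They separate like $|t|^{1/2}$, and their positions are the diagonal zeros of a generalized Okamoto polynomial. At a double root, the rational solutions separate like $|t|^{1/3}$. Exciting a remaining simple root changes this law: generically, the $N$ solitons occupy the $N$ different scales $|t|^{1/3},|t|^{3/7},\dots,|t|^{(2N-1)/(4N-1)}$. The results extend to superpositions of branch points with different velocities.

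## 1 Introduction

The plane waves of a vector integrable equation have spectral curves with more than two sheets. Several sheets can meet at one point, and a branch point can share its spectral value with unramified sheets. Both possibilities produce waves that have no scalar analogue.

The Fokas–Lenells equation [2,3] has a vector form in which these effects can be studied explicitly. Ling, Feng and Zhu constructed its generalized Darboux transformation [4]. Müller-Hoissen and Ye gave a vectorial version that also covers degenerate spectra [5]. Higher-order rogue waves were obtained in [6], and their large-parameter patterns were related to Okamoto polynomials in [7]; see also [8].

Dong and Wang [1] recently treated real double and triple roots of the two-component system. They constructed one-fold Darboux limits and proved their regularity. They also found nonbackground plateaus along certain cubic curves in the pure double-root sector, and along one straight line in the triple-root sector. They left open higher multiplicities, higher-fold transformations at several branch points, and a complete description of the far field. Their asymptotic analysis does not cover the mixed double–simple sector.

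Related long-time results exist for other equations. Rational solitons with curved trajectories occur in the nonlocal nonlinear Schrödinger equation [9]. Real and imaginary zeros of generalized Okamoto polynomials govern partial rogue waves of the Sasa–Satsuma equation [10], and those zeros were counted in [11]. For the massive Thirring model on zero background, scattering of $N$ algebraic solitons was derived in [12] under an assumption on the number of real zeros of a polynomial.

This paper addresses the three questions of [1] for any number of components. First, real roots of multiplicity greater than three do not exist (Proposition 2). Second, Theorem 4 parametrizes all Darboux data of arbitrary order at real branch points. Third, Theorem 7, the main result, resolves these solutions into algebraic solitons, uniformly in $x$. The required count of zeros is proved in Lemma 5. To my knowledge, the triple-root law and the sequence of fractional exponents in the mixed sector are new.

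Section 2 sets up the Darboux transformation, and Section 3 classifies the real multiple roots. Section 4 constructs the solutions. Section 5 proves their resolution, Section 6 gives examples, and Section 7 discusses the scope of the results.

## 2 Spectral and Darboux Preliminaries

### 2.1 The plane-wave background and elementary modes

Consider
$$
u_{xt}+u+\tfrac{\mathrm i}{2}\big(|u|^2u_x+u\,u^\dagger u_x\big)=0,\qquad u(x,t)\in\mathbb C^n. \tag{1}
$$
For $n=2$ this is the system of [1]. We use its Lax pair with a constant invertible $N\times N$ spectral matrix $\Gamma$, a row $p\in\mathbb C^{1\times N}$ and a matrix $\Phi\in\mathbb C^{n\times N}$:
$$
\begin{aligned}
p_x\Gamma&=2\mathrm ip+u_x^\dagger\Phi, & \Phi_x&=u_xp,\\
p_t&=\tfrac{\mathrm i}2(W+|u|^2p), & \Phi_t&=\tfrac{\mathrm i}2uW,\qquad W=p\Gamma-u^\dagger\Phi .
\end{aligned}\tag{2}
$$
For $N=1$ and $\Gamma=\lambda^2$, the vector $(\lambda p,\Phi)$ is a Lax eigenfunction in the notation of [1].

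Let $a_j>0$, and let $k_1,\dots,k_n$ be distinct nonzero real numbers. The background is
$$
u_j=a_j\mathrm e^{\mathrm i(k_jx+\omega_jt)},\qquad \omega_j=\frac{\gamma}{k_j}-\frac S2,\qquad S=\sum_ja_j^2,\qquad \gamma=1-\frac12\sum_ja_j^2k_j .
$$
**Throughout, we assume $\gamma\ne0$.** This excludes the critical background that carries the persistent zero branch of [1]. Put
$$
f(\chi)=2-\sum_j\frac{a_j^2k_j^2}{\chi+k_j},\qquad \Lambda(\chi)=\frac{f(\chi)}{\chi},\qquad h_j(\chi)=\frac{k_j}{\chi+k_j},\qquad \theta(\chi)=\chi x+\frac{\gamma t}{\chi}.
$$
Since $\Lambda-\sum_j a_j^2h_j=2\gamma/\chi$, substitution shows that
$$
\Gamma=\Lambda(\chi),\qquad p=\mathrm e^{\mathrm iSt/2+\mathrm i\theta(\chi)},\qquad \Phi_j=u_jh_j(\chi)p \tag{3}
$$
solves (2) with $N=1$.

### 2.2 The $N$-fold Darboux transformation

**Definition.** *Darboux data* consist of a solution $(p,\Phi)$ of (2) and an $N\times N$ matrix $M$ with
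$$
M_x=p_x^\dagger p,\qquad M_t=\tfrac{\mathrm i}2p^\dagger W,\qquad M+M^\dagger=p^\dagger p,\qquad M^\dagger\Gamma+\Gamma^\dagger M=\Phi^\dagger\Phi. \tag{4}
$$
We require *nondegeneracy*: no eigenvector $\mathbf e$ of $\Gamma$ satisfies $p\mathbf e\equiv0$ and $\Phi\mathbf e\equiv0$.

The transformation below is that of [5, Section 4] in another normalization. We include a direct proof, together with global regularity.

**Proposition 1.** *For Darboux data on a smooth solution $u$ of (1), the matrix $M$ is invertible everywhere, and*
$$
\tilde u=u-\Phi M^{-1}p^\dagger \tag{5}
$$
*is a smooth solution of (1).*

*Proof.* Suppose $M\mathbf e=0$ at some point. The third identity in (4) gives $p\mathbf e=0$ and then $M^\dagger\mathbf e=0$, so $\ker M=\ker M^\dagger$. The fourth gives $\Phi\mathbf e=0$ and then $M^\dagger\Gamma\mathbf e=0$. A nonzero kernel is therefore $\Gamma$-invariant and contains an eigenvector $\mathbf e$. The solution $(p\mathbf e,\Phi\mathbf e)$ of the Lax pair vanishes at a point, hence identically. This contradicts nondegeneracy.

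Set $\mathbf v=M^{-1}p^\dagger$, $\mathbf y=M^{-1}p_x^\dagger$, $\mathbf z=u_x-\Phi\mathbf y$ and $\varsigma=1-p\mathbf v$. Then $\mathbf v_x=\varsigma\mathbf y$ and $\tilde u_x=\varsigma\mathbf z$. Also $\varsigma=\det(-M^\dagger)/\det M$, so $|\varsigma|=1$. Using $p=\mathbf v^\dagger M^\dagger$ and (4), we obtain
$$
\varsigma_t/\varsigma=-\mathrm i\operatorname{Re}(W\mathbf v)=\tfrac{\mathrm i}2\big(|u|^2-|\tilde u|^2\big).
$$
System (2) gives $p_{xt}=-p+\frac{\mathrm i}2(u_x^\dagger u\,p+|u|^2p_x)$. Together with (1), this yields
$$
\mathbf z_t=-\tilde u-\tfrac{\mathrm i}2|u|^2\mathbf z-\tfrac{\mathrm i}2(u^\dagger u_x+W\mathbf y)\tilde u .
$$
Finally, $\Phi^\dagger u_x=\Gamma^\dagger M\mathbf y+2\mathrm ip^\dagger$ and the last identity in (4) give
$$
u^\dagger u_x+W\mathbf y-\tilde u^\dagger\mathbf z=2\mathrm i(1-\bar\varsigma).
$$
Substituting these three relations into $\tilde u_{xt}=\varsigma_t\mathbf z+\varsigma\mathbf z_t$ proves (1) for $\tilde u$. ∎

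For $N=1$ and nonreal $\Gamma=\mu=\lambda^2$, the function $M=(\mu|p|^2-|\Phi|^2)/(\mu-\bar\mu)$ satisfies (4), and $-2\bar\lambda M$ is the Darboux denominator of [1]. Equations (2) and (4) persist under the limits taken there. Thus every real-spectrum limit in [1] is a case of (5) with $N=1$.

## 3 Geometry and Classification of Real Multiple Roots

A *real branch point* is a real $\chi_0$ with $\Lambda'(\chi_0)=0$. Write $\mu_0=\Lambda(\chi_0)$, let $m$ be the multiplicity of $\chi_0$ as a root of $\Lambda=\mu_0$, and put $c=\Lambda^{(m)}(\chi_0)/m!$.

**Proposition 2.** *One has $\mu_0>0$ and $m\in\{2,3\}$. The other $n+1-m$ roots $\chi_s$ are real and simple, and they satisfy $\chi_s\Lambda'(\chi_s)>0$. If $m=3$, then $c\chi_0>0$.*

*Proof.* As in [1], $\mu_0=f'(\chi_0)>0$. The function $f-\mu_0\chi$ has $n+1$ complex zeros, and its third derivative is positive on the real axis away from the poles. Hence $m\le3$. If $m=3$, then $c\chi_0=f'''(\chi_0)/6>0$.

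On each of the $n-1$ bounded intervals between poles, $f-\mu_0\chi$ runs from $-\infty$ to $+\infty$, so it has an odd number of zeros there. The multiple root uses up the two remaining zeros. Every other root is therefore real and simple, and is the only sign change in a bounded interval. At such a root, $\chi_s\Lambda'(\chi_s)=f'(\chi_s)-\mu_0>0$. ∎

Put $\eta=(\Lambda-\mu_0)/c$. This is a local coordinate at each $\chi_s$. At $\chi_0$ we use the real coordinate $\zeta=\chi-\chi_0+\cdots$ defined by $\eta=\zeta^m$. Introduce
$$
V=\frac{\gamma}{\chi_0^2},\qquad \xi=x-Vt,\qquad \rho(\chi)=\frac{\gamma(\chi-\chi_0)^2}{\chi_0^2\chi},
$$
so that $\theta(\chi)-\theta(\chi_0)=(\chi-\chi_0)\xi+\rho(\chi)t$.

Let $g(\eta)$ be the constant $\theta(\chi_0)$ if $m=3$, and the even part of $\theta$ in $\zeta$ if $m=2$. Near every root, define $\vartheta=\theta-g(\eta)$. Set
$$
(r,\beta)=\Big(2,\ \frac{\gamma}{\chi_0^3}\Big)\ \text{ if }m=3,\qquad
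(r,\beta)=\Big(3,\ -\frac{\gamma f'''(\chi_0)}{3\chi_0^3f''(\chi_0)}\Big)\ \text{ if }m=2,
$$
and write $\tau=\beta t$.

**Lemma 3.** *One has $\beta\neq0$, and near $\chi_0$,*
$$
\vartheta=\xi\zeta+\tau\zeta^r+O(|\xi||\zeta|^2+|t||\zeta|^{r+1}).
$$
*Near $\chi_s$,*
$$
\vartheta=\vartheta(\chi_s)+(w_st+O(|\xi|))\eta+O\big((|\xi|+|t|)|\eta|^2\big),
$$
*where $\vartheta(\chi_s)$ is real and $w_s$ is a real constant. For $m=2$,*
$$
w_s=\gamma\left[\frac{c\,(\chi_0^{-2}-\chi_s^{-2})}{\Lambda'(\chi_s)}-\frac1{\chi_0^{3}}\right].
$$

*Proof.* The case $m=3$ is immediate. For $m=2$, the identity $f-\mu_0\chi=c\chi\zeta^2$ gives
$$
\rho=\frac{\gamma c\,\zeta^2(\chi-\chi_0)^2}{\chi_0^2(f-\mu_0\chi)}=\frac{\gamma}{\chi_0^3}\zeta^2+\beta\zeta^3+O(\zeta^4).
$$
Here $\beta\ne0$ because $f'''>0$. Subtracting the even part gives both expansions, with $w_s=(d\rho/d\eta)(\chi_s)-\gamma/\chi_0^3$. ∎

## 4 Darboux Constructions at Double and Triple Roots

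From now on, every eigenvalue of $\Gamma$ is the value of $\Lambda$ at a real branch point. The field (5) is invariant under
$$
(p,\Phi,M)\mapsto(pT,\Phi T,T^\dagger MT), \tag{6}
$$
so we may put $\Gamma$ in Jordan form.

### 4.1 Normal form and the null condition

Consider a block $\mu_0+c\mathcal N$ of size $N$, where $\mathcal N\mathbf e_l=\mathbf e_{l-1}$ and $\mathbf e_0=0$. For a polynomial $F$, put $F^\sharp(\chi)=\overline{F(\bar\chi)}$ and define
$$
q_l=\sum\operatorname{Res}\frac{F\mathrm e^{\mathrm i\theta}}{\eta^l}d\chi,\qquad
\varphi_{jl}=\sum\operatorname{Res}\frac{Fh_j\mathrm e^{\mathrm i\theta}}{\eta^l}d\chi,\qquad
\mathfrak n_\nu=\sum\operatorname{Res}\frac{\chi F^\sharp F}{\eta^\nu}d\chi .
$$
The sums run over all roots of $\Lambda=\mu_0$. For a kernel $K(\chi',\chi)$, write
$$
\langle K\rangle_{l'l}=\frac1{(2\pi\mathrm i)^2}\oint\!\!\oint\frac{F^\sharp(\chi')F(\chi)}{\eta(\chi')^{l'}\eta(\chi)^l}K\,d\chi\,d\chi' .
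$$
Both contours consist of small circles about the roots, with the $\chi'$-circles outside. For an entry joining two blocks, each variable carries the $F$, $\eta$ and roots of its own block. With $\theta'=\theta(\chi')$, set
$$
M^0=\Big\langle\frac{\chi'\mathrm e^{\mathrm i(\theta-\theta')}}{\chi'-\chi}\Big\rangle .
$$

**Theorem 4.** *For any such Darboux data, $\Gamma$ has one Jordan block for each eigenvalue, and the following hold.*

1. *On each block, $p=\mathrm e^{\mathrm iSt/2}q$ and $\Phi_j=u_j\mathrm e^{\mathrm iSt/2}\varphi_j$ for a polynomial $F$ satisfying the null condition*
$$
\mathfrak n_1=\dots=\mathfrak n_N=0. \tag{7}
$$
2. *One has $M=M^0+C$ with $C$ constant and block diagonal. Each block of $C$ is a Hankel matrix $(C_{l'+l})$, with $C_\nu=0$ for $\nu\le N$ and $\operatorname{Re}C_\nu=-\mathfrak n_\nu/2$.*
3. *After multiplying $F$ by a constant,*
$$
F\,d\chi=\zeta^{m-1-d}(1+O(\zeta))\,d\zeta\ \text{ at }\chi_0,\qquad F\,d\chi=\alpha_s\eta^{\sigma_s}(1+O(\eta))\,d\eta\ \text{ at }\chi_s,
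$$
*where $d\in\{0,m-1\}$, $\alpha_s\neq0$ and $d+\sigma_s\ge1$.*

*Conversely, these conditions define Darboux data. All the listed values of $d,\sigma_s,\alpha_s$ occur for every $N$.*

*Proof.* Given the third identity in (4), the fourth is equivalent to
$$
M\Gamma-\Gamma^\dagger M=p^\dagger p\Gamma-\Phi^\dagger\Phi. \tag{8}
$$
For an eigenvector $\mathbf e$ with eigenvalue $\mu_0$, this gives $\mu_0|p\mathbf e|^2=|\Phi\mathbf e|^2$. A two-dimensional eigenspace would contain a nonzero vector with $p\mathbf e=0$, and hence $\Phi\mathbf e=0$, at a given point. This contradicts nondegeneracy, so there is only one block.

By (3), the residue formulas solve (2). They determine the principal parts of $F\eta^{-N}$, since the functions $x^a\mathrm e^{\mathrm i\chi x}$ are linearly independent. They thus give a space of dimension $(n+1)N$, which is the whole solution space.

Differentiation shows that $M^0$ satisfies the first two equations in (4), so $C=M-M^0$ is constant. Next, the identity
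$$
\Lambda(\chi)-\sum_ja_j^2h_j(\chi')h_j(\chi)=\big(\Lambda(\chi)-\Lambda(\chi')\big)\frac{\chi'}{\chi'-\chi}
$$
shows that, in a diagonal block, the right side of (8) has entries $c(M^0_{l',l-1}-M^0_{l'-1,l})$. Here we extend the definition of $M^0$ to all integer indices, and Cauchy's theorem gives
$$
M^0_{l'l}=0\quad(l\le0),\qquad M^0_{l'l}=\mathfrak n_{l'+l}\quad(l'\le0). \tag{9}
$$
Sum (8) over $l'+l=\nu+1$, where $1\le\nu\le N$. The left side telescopes to $0$ and the right side to $-c\,\mathfrak n_\nu$. This proves (7).

Under (7), $M^0$ solves (8). Hence (8) for $M$ means $C\Gamma=\Gamma^\dagger C$, which is the stated block Hankel form. Exchanging the two contours gives $M^0+M^{0\dagger}=q^\dagger q+(\mathfrak n_{l'+l})$ in diagonal blocks, with no extra term in the other blocks. This fixes $\operatorname{Re}C_\nu$. All these steps are reversible.

For part 3, write
$$
F\sqrt{\operatorname{sgn}(\chi_0)\,\chi\,\frac{d\chi}{d\zeta}}=\sum_{a=0}^{m-1}\zeta^aA_a(\eta)\ \text{ at }\chi_0,\qquad
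F\sqrt{\operatorname{sgn}(c)\,\chi\,\frac{d\chi}{d\eta}}=B_s(\eta)\ \text{ at }\chi_s .
$$
Both radicands are positive at the roots, by Proposition 2. Condition (7) becomes
$$
\sum_{a+a'=m-1}A_a^\sharp A_{a'}+\operatorname{sgn}(c\chi_0)\sum_sB_s^\sharp B_s=O(\eta^N). \tag{10}
$$
If $A_0(0)\ne0$, then $d=m-1$. If $A_0(0)=0$, then (10) at $\eta=0$ forces every $B_s(0)=0$. For $m=3$ it also forces $A_1(0)=0$, because $c\chi_0>0$. Nondegeneracy then requires $A_{m-1}(0)\ne0$, so $d=0$ and $\sigma_s\ge1$.

For existence, prescribe the $B_s$, and take $A_1=0$ if $m=3$. If $d=m-1$, take $A_0$ to be a positive constant and solve (10) for $A_{m-1}$. If $d=0$, exchange the roles of $A_0$ and $A_{m-1}$. ∎

A simple root with $\sigma_s\ge N$ does not contribute to $q$, and we may then take $\sigma_s=\infty$. The mixed double–simple sector of [1] is the case $N=1$, $m=2$, $d=1$, $\sigma_s=0$.

### 4.2 Removal of the even phase

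Apply (6) pointwise, with $T=\mathrm e^{-\mathrm ig(\mathcal N)}$ on each block. This is the usual elimination of even times in a 2-reduction. It replaces $\theta$ by $\vartheta$ in $q$ and $\varphi_j$. It does the same in $M^0$, because by (7) and (9) all entries with a nonpositive index that could arise are zero. It fixes $C$, since $C\mathcal N=\mathcal N^\dagger C$ and $g$ is real.

We keep the same letters for the transformed quantities. The matrix $H=\mathrm i(M-\frac12q^\dagger q)$ is Hermitian, and
$$
H=\Big\langle\frac{\chi+\chi'}2\cdot\frac{\mathrm e^{\mathrm i(\vartheta-\vartheta')}-1}{\mathrm i(\chi-\chi')}\Big\rangle+\text{const} \tag{11}
$$
in diagonal blocks. In the other blocks, the $-1$ and the constant are omitted. Wherever $H$ is invertible,
$$
\frac{\tilde u_j}{u_j}=1-\varphi_jM^{-1}q^\dagger=1-\frac{\mathrm i\,\varphi_jH^{-1}q^\dagger}{1+\frac{\mathrm i}2qH^{-1}q^\dagger}. \tag{12}
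$$

### 4.3 The model matrix and its real zeros

Let $d_l=m(l-1)+d$ and $\vartheta_0(\zeta)=\xi\zeta+\tau\zeta^r$. Using square brackets for Taylor coefficients, define
$$
P_l(\xi,\tau)=[\zeta^{d_l}]\mathrm e^{\mathrm i\vartheta_0(\zeta)},\qquad
\mathcal H_{l'l}(\xi,\tau)=[\zeta'^{\,d_{l'}}\zeta^{d_l}]\frac{\mathrm e^{\mathrm i(\vartheta_0(\zeta)-\vartheta_0(\zeta'))}-1}{\mathrm i(\zeta-\zeta')}.
$$
Then $\mathcal H$ is Hermitian and $\mathcal H_\xi=P^\dagger P$. If $\xi$ has weight $1$ and $\tau$ has weight $r$, the entry $\mathcal H_{l'l}$ is homogeneous of weight $d_{l'}+d_l+1$.

Let $\mathcal H^{[l]}$ be the leading $l\times l$ block, and set
$$
\Theta_l(z)=\det\mathcal H^{[l]}(z,1),\qquad\Theta_0=1.
$$
Since $P_l(\xi,0)=(\mathrm i\xi)^{d_l}/d_l!$, the matrix $\mathcal H(\xi,0)$ is definite for $\xi\neq0$, with the sign of $\xi$. Cauchy's determinant gives
$$
\frac{\det\mathcal H^{[l]}(\xi,0)}{\det\mathcal H^{[l-1]}(\xi,0)}=K_l\xi^{2d_l+1},\qquad
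K_l=\frac1{(d_l!)^2(2d_l+1)}\prod_{l'<l}\Big(\frac{d_l-d_{l'}}{d_l+d_{l'}+1}\Big)^2. \tag{13}
$$

Put $\ell(t)=|\tau|^{1/2}$ for $m=3$, and let $\ell(t)$ be the real cube root of $\tau$ for $m=2$. For $\tau\ne0$, the determinant $\det\mathcal H(\xi,\tau)$ is a nonzero multiple of $\Theta_N(\xi/\ell)$. This follows from homogeneity and, for $m=3$, from $\mathcal H_{l'l}(\xi,-\tau)=(-1)^{d_{l'}+d_l}\overline{\mathcal H_{l'l}(\xi,\tau)}$.

**Lemma 5.** *The polynomial $\Theta_N$ has exactly $N$ real zeros, all simple. The same holds for $\Theta_N+\kappa\Theta_{N-1}$ for all but finitely many real $\kappa$.*

*Proof.* Put $P^{[a]}=(-\mathrm i\partial_\xi)^aP$ and $\mathcal D=\operatorname{diag}(d_l)$, so that $P^{[m]}=P\mathcal N$. Multiplying the generating kernel by $\zeta^m-\zeta'^m$ gives
$$
\mathrm i(\mathcal H\mathcal N-\mathcal N^\dagger\mathcal H)=\sum_{a+a'=m-1}P^{[a]\dagger}P^{[a']}. \tag{14}
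$$
The term $-1$ in the kernel does not contribute, because $d_{l'}+d_l\ne m-1$. Euler's identity for homogeneous functions gives
$$
\mathcal D\mathcal H+\mathcal H\mathcal D+\mathcal H=\xi P^\dagger P+r\tau\!\!\sum_{a+a'=r-1}\!\!P^{[a]\dagger}P^{[a']},\qquad
P\mathcal D=\mathrm i\xi P^{[1]}+\mathrm ir\tau P^{[r]}. \tag{15}
$$
Fix a real $\xi$ and $\tau=1$. We claim that $\mathcal K=\ker\mathcal H\cap\ker P$ is zero. For $\mathbf e\in\mathcal K$, write $\pi_a=P^{[a]}\mathbf e$, so that $\pi_0=0$.

*Case $m=3$, $r=2$.* Placing (14) between $\mathbf e^\dagger$ and $\mathbf e$ gives $|\pi_1|^2=0$. Then (15) gives $\mathcal H\mathcal D\mathbf e=0$ and $P\mathcal D\mathbf e=2\mathrm i\pi_2$. Placing (14) between $(\mathcal D\mathbf e)^\dagger$ and $\mathbf e$ gives $|\pi_2|^2=0$. Thus $\mathcal K$ is $\mathcal D$-invariant. If it is nonzero, it contains some $\mathbf e_l$, and $P_l=\partial_\xi P_l=0$ at the chosen point. But (15) is a regular second-order differential equation for $P_l$, so $P_l\equiv0$, which is false.

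*Case $m=2$, $r=3$.* Placing the first identity of (15) between $\mathbf e^\dagger$ and $\mathbf e$ gives $\pi_1=0$. Then (14) gives $\mathcal H\mathcal N\mathbf e=0$. Placing the same identity between $(\mathcal N\mathbf e)^\dagger$ and $\mathbf e$ gives $\pi_2=P\mathcal N\mathbf e=0$. Thus $\mathcal K$ is $\mathcal N$-invariant. If it is nonzero, it contains $\mathbf e_1$, and $P_1=\partial_\xi P_1=0$ at the point. This is impossible, since $P_1$ is $1$ or $\mathrm i\xi$.

At each real zero of $\Theta_N$, the kernel of $\mathcal H$ is therefore spanned by one unit vector $\mathbf e$ with $P\mathbf e\ne0$. One eigenvalue crosses zero there, with slope $|P\mathbf e|^2>0$, so the zero is simple. By homogeneity, $\mathcal H(z,1)$ is negative definite near $z=-\infty$ and positive definite near $z=+\infty$. Hence there are exactly $N$ crossings.

Finally, $\Theta_N+\kappa\Theta_{N-1}=\det(\mathcal H+\kappa\mathbf e_N\mathbf e_N^\dagger)$, and the same count applies whenever its real zeros are simple. A multiple real zero at which $\Theta_{N-1}\ne0$ makes $-\kappa$ a critical value of the nonconstant rational function $\Theta_N/\Theta_{N-1}$. At each common real zero of $\Theta_N$ and $\Theta_{N-1}$, at most one $\kappa$ gives a multiple zero, since $\Theta_N'\ne0$ there. ∎

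**Remark 6.** Up to constant factors, the entries of $\mathcal H$ are the hook Schur functions at the times $t_1=\mathrm i\xi$, $t_r=\mathrm i\tau$. By Giambelli's formula [13, Section I.3], $\Theta_N$ is proportional to the Schur function with Frobenius symbol $(d_N,\dots,d_1\,|\,d_N,\dots,d_1)$.

For $m=2$ this is a staircase, and $\Theta_N$ is a rescaled Yablonskii–Vorob'ev polynomial of index $2N-1+d$. Its real zeros were counted by Roffelsen [14].

For $m=3$ it is a self-conjugate 3-core. Then $\Theta_N$ is a generalized Okamoto polynomial [15], restricted to the diagonal $t_1/\sqrt{t_2}\in\mathrm e^{\mathrm i\pi/4}\mathbb R$. Lemma 5 counts the zeros on this diagonal, whereas [11] treats the real and imaginary axes. These identifications are not used in the proofs.

## 5 Nonlocalized Asymptotics

### 5.1 The resolution theorem

For $N=1$ and $d=0$, formula (5) gives the algebraic soliton
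$$
\frac{\tilde u_j}{u_j}=\mathcal U_j(x-Vt-x_0),\qquad \mathcal U_j(y)=1-\frac{h_j(\chi_0)}{\frac12-\mathrm i\chi_0y}. \tag{16}
$$
We assign $N$ centers $\xi_\nu(t)$ and exponents $E_\nu$ to each block of size $N$. For $m=2$, put
$$
\sigma=\min\{\sigma_s:w_s\ne0\},\qquad l_*=3\sigma+d,
$$
with $\sigma=\infty$ if the set is empty.

**Type I: $m=3$, or $m=2$ and $N<l_*$.** Let $z_1,\dots,z_N$ be the real zeros of $\Theta_N$, and set
$$
\xi_\nu(t)=z_\nu\ell(t),\qquad E_\nu=1/r. \tag{17}
$$

**Type II: $m=2$ and $N\ge l_*$.** Note that $l_*>\sigma$. For $l',l>\sigma$, define
$$
G_{l'l}=\sum_{s:\ \sigma_s=\sigma}\frac{\chi_s\Lambda'(\chi_s)|\alpha_s|^2}{c}\cdot
\frac{\mathrm i^{\,l-l'}\,w_s^{\,l'+l-2\sigma-1}}{(l'-\sigma-1)!\,(l-\sigma-1)!\,(l'+l-2\sigma-1)},
$$
and let the other entries of $G$ be zero. Let $\Delta_l$ be the principal minor of $G$ with indices $l,\dots,N$, and put $\Delta_{N+1}=1$. We impose the following condition.

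$(*)$ *The minors $\Delta_{l_*},\dots,\Delta_N$ are nonzero, and the real zeros of*
$$
\Theta_{l_*}+\kappa\Theta_{l_*-1},\qquad \kappa=\frac{\Delta_{l_*}}{\chi_0\,\beta^{2(l_*-\sigma)-1}\Delta_{l_*+1}},
$$
*are simple.*

If only one root with $w_s\neq0$ contributes to $G$, its nonzero block is a real multiple of a positive definite Gram matrix, and $\kappa$ is proportional to $|\alpha_s|^2$. By Lemma 5, condition $(*)$ then **fails for at most finitely many values of $|\alpha_s|$**. This is always the situation for $n=2$.

For $\nu\le l_*$, define $\xi_\nu$ and $E_\nu=1/3$ by (17), using the $l_*$ real zeros in $(*)$. For $l_*<\nu\le N$, define the real number $\xi_\nu$ and its exponent by
$$
\xi_\nu(t)^{2d_\nu+1}=-\frac{\Delta_\nu}{\chi_0K_\nu\Delta_{\nu+1}}\,t^{2(\nu-\sigma)-1},\qquad
E_\nu=\frac{2(\nu-\sigma)-1}{4\nu-3+2d}. \tag{18}
$$
Because $\sigma+d\ge1$, the last fraction increases strictly with $\nu$ and stays below $1/2$. It equals $1/3$ at $\nu=l_*$.

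**Theorem 7.** *Let $\tilde u$ be generated by Darboux data at real branch points $\chi_0^{(b)}$, with blocks of sizes $N_b$. Assume that the velocities $V_b$ are distinct and that every block of type II satisfies $(*)$.*

*For large $|t|$, the function $\det H(\cdot,t)$ has exactly $\sum_bN_b$ real zeros $x_{b\nu}(t)$. There is $\delta>0$ such that, as $t\to\pm\infty$,*
$$
\sup_{x\in\mathbb R}\left|\frac{\tilde u_j(x,t)}{u_j(x,t)}-1+\sum_b\sum_{\nu=1}^{N_b}\frac{h_j(\chi_0^{(b)})}{\frac12-\mathrm i\chi_0^{(b)}\big(x-x_{b\nu}(t)\big)}\right|=O(|t|^{-\delta}) \tag{19}
$$
*for $j=1,\dots,n$, and*
$$
x_{b\nu}(t)=V_bt+\xi_{b\nu}(t)+\begin{cases}O(1)&\text{for a block of type I},\\ O(|t|^{E_{b\nu}-\delta})&\text{for a block of type II}.\end{cases}
$$
*One may take $\delta=1/3$ if all blocks have type I, and $\delta=1/2$ if all branch points are triple. For bounded $t$, one has $\tilde u-u=O(1/|x|)$ as $|x|\to\infty$.*

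In particular, the theorem applies to every solution at a single triple root, with no condition on its parameters.

### 5.2 Uniform estimates

Fix a block, let $|x|+|t|$ be large, and put $R=|\xi|+|t|^{1/r}$. Put $R_s=|\xi|+|t|$, except that $R_s=|\xi|+|t|^{1/2}$ when $m=2$ and $w_s=0$. Define
$$
\mathsf a_l=R^{d_l},\qquad
\mathsf b_{sl}=\begin{cases}R_s^{\,l-\sigma_s-1},&l>\sigma_s,\\0,&l\le\sigma_s,\end{cases}\qquad
\mathsf b_l=\sum_s\mathsf b_{sl}.
$$

**Lemma 8.** *With $P$ and $\mathcal H$ evaluated at $(\xi,\tau)$,*
$$
\begin{aligned}
q_l&=P_l+O(\mathsf a_l/R+\mathsf b_l),\qquad \varphi_{jl}=h_j(\chi_0)P_l+O(\mathsf a_l/R+\mathsf b_l),\\
H_{l'l}&=\chi_0\mathcal H_{l'l}+\textstyle\sum_s\mathcal S^s_{l'l}+O\big((\mathsf a_{l'}+\mathsf b_{l'})(\mathsf a_l+\mathsf b_l)\big),\qquad \mathcal S^s_{l'l}=O(R_s\mathsf b_{sl'}\mathsf b_{sl}),\\
\partial_xH_{l'l}&=\chi_0\bar P_{l'}P_l+O\big(\mathsf a_{l'}\mathsf a_l/R+\mathsf a_{l'}\mathsf b_l+\mathsf b_{l'}\mathsf a_l+\mathsf b_{l'}\mathsf b_l\big).
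\end{aligned}
$$
*Entries of $H$ and $H_x$ joining different blocks are $O((\mathsf a_{l'}+\mathsf b_{l'})(\mathsf a_l+\mathsf b_l))$.*

*For type II and $|\xi|\le|t|^{1/2}$, the terms $\mathcal S^s_{l'l}$ with $w_s\ne0$ sum to*
$$
t^{l'+l-2\sigma-1}\big(G_{l'l}+O(|t|^{-1/2})\big)\quad\text{if }l',l>\sigma,
$$
*and to zero otherwise.*

*Proof.* Take the inner circles to be $|\zeta|=1/R$ at $\chi_0$ and $|\eta|=1/R_s$ at $\chi_s$. Double the radii for the outer circles. By Lemma 3, all exponentials are bounded on these circles, and $\vartheta=\vartheta_0+O(1/R)$ near $\chi_0$. The weights $F\eta^{-l}d\chi$ have total variation $O(\mathsf a_l)$ at $\chi_0$ and $O(\mathsf b_{sl})$ at $\chi_s$. If $l\le\sigma_s$, there is no residue at $\chi_s$. This proves the first line.

When both variables are near $\chi_0$, the kernel in (11) is $\chi_0$ times the generating kernel of $\mathcal H$, up to $O(1)$. Near two different roots it is $O(1)$. When both variables are near $\chi_s$ it is $O(R_s)$, and we call this contribution $\mathcal S^s$.

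The $x$-derivative of the kernel is
$$
\frac{\chi+\chi'}2\,\frac{\vartheta_x-\vartheta'_x}{\chi-\chi'}\,\mathrm e^{\mathrm i(\vartheta-\vartheta')}.
$$
It is bounded in all cases. Near $(\chi_0,\chi_0)$ it equals $\chi_0\mathrm e^{\mathrm i(\vartheta_0(\zeta)-\vartheta_0(\zeta'))}+O(1/R)$.

Finally, suppose $w_s\ne0$ and $|\xi|\le|t|^{1/2}$. Near $(\chi_s,\chi_s)$ the kernel equals
$$
\frac{\chi_s\Lambda'(\chi_s)}c\int_0^{w_st}\mathrm e^{\mathrm iy(\eta-\eta')}dy+O(|t|^{1/2}).
$$
Its Taylor coefficients give $G$. Roots with $\sigma_s>\sigma$ contribute terms smaller by a factor $O(t^{-2})$. ∎

Call a simple root *weak* in a region if $\mathsf b_{sl}=O(\mathsf a_l/R)$ and $R_s\mathsf b_{sl}^2=O(\mathsf a_l^2)$ there, for all $l$. If $R_s=O(R^\varkappa)$, it suffices that
$$
I=\varkappa(l-\sigma_s-1)-d_l\quad\text{satisfies}\quad I\le-1,\quad 2I+\varkappa\le0 .
$$
Since $d\in\{0,m-1\}$ and $d+\sigma_s\ge1$, this holds in each of the following cases.

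| Case | $\varkappa$ | $I$ |
|---|---|---|
| $m=3$ | $2$ | $-(l-1)-2\sigma_s-d\le-2$ |
| $m=2$, $w_s=0$ | $3/2$ | $-\frac12(l-1)-\frac32\sigma_s-d\le-1$ |
| $m=2$, $N<3\sigma_s+d$ | $3$ | $l-1-3\sigma_s-d\le-2$ |
| $m=2$, $\xi^2\ge\lvert t\rvert$ | $2$ | $-2\sigma_s-d\le-1$ |

Thus all simple roots are weak for type I, and also for type II when $|\xi|\ge|t|^{1/2}$. In these cases take $D=\operatorname{diag}(\mathsf a_l)$. With $P$ and $\mathcal H$ now evaluated at $(\xi/R,\tau/R^r)$, Lemma 8 gives
$$
\begin{gathered}
D^{-1}HD^{-1}=R\chi_0\mathcal H+O(1),\qquad D^{-1}H_xD^{-1}=\chi_0P^\dagger P+O(1/R),\\
qD^{-1}=P+O(1/R),\qquad\varphi_jD^{-1}=h_j(\chi_0)P+O(1/R).
\end{gathered}\tag{20}
$$

For type II and $|\xi|\le|t|^{1/2}$, put
$$
\varepsilon_l=\frac{|t|^{2(l-\sigma)-1}}{R^{2d_l+1}}\quad(l>\sigma),\qquad\varepsilon_l=0\quad(l\le\sigma).
$$
Define the diagonal matrices
$$
D_l=\mathsf a_l\max(1,\varepsilon_l^{1/2}),\qquad X_l=\min(1,\varepsilon_l^{-1/2}),\qquad Y_l=\min(1,\varepsilon_l^{1/2}),
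$$
and put $\hat G_{l'l}=(\operatorname{sgn}t)^{l'+l-1}G_{l'l}$. Then $\mathsf b_l=O(|t|^{-1/4}D_l)$, and Lemma 8 gives
$$
D^{-1}HD^{-1}=R\big(\chi_0X\mathcal HX+Y\hat GY\big)+O(1). \tag{21}
$$
The other three relations in (20) hold with $PX$ in place of $P$ and with errors $O(|t|^{-1/4})$.

In both cases, the scaled entries of $H$ and $H_x$ joining different blocks are $O(1)$. All these estimates remain valid if $R$ is replaced by a comparable quantity.

### 5.3 A simple crossing produces one soliton

**Lemma 9.** *Let $H_0(z)$ be a Hermitian matrix polynomial with $H_0'=v^\dagger v$ for a polynomial row $v$, and let $z_0$ be a simple real zero of $\det H_0$. Put $z=z_0+(x-x_0)/R$, and let $1/R\le\delta_0\ll1$. Suppose that, for $|x-x_0|\le\epsilon R$,*
$$
H(x)/R=\operatorname{diag}\big(\chi_0H_0(z),\,C(x)\big)+O(\delta_0),
$$
*where $H$ is Hermitian and $C,C^{-1},H_x,q,\varphi$ are bounded. Suppose also that, on the first block,*
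$$
H_x=\chi_0v^\dagger v+O(\delta_0),\qquad q=v+O(\delta_0),\qquad\varphi=hv+O(\delta_0).
$$
*If $\epsilon$ is small and fixed, then $\det H$ has exactly one zero $x_*=x_0+O(R\delta_0)$ in this interval, and throughout the interval*
$$
\varphi\big(\tfrac12q^\dagger q-\mathrm iH\big)^{-1}q^\dagger=\frac h{\frac12-\mathrm i\chi_0(x-x_*)}+O(\delta_0).
$$

*Proof.* Since $z_0$ is simple, $\ker H_0(z_0)$ is spanned by a unit vector $\mathbf e_*$ with $v(z_0)\mathbf e_*\ne0$. Extend $\mathbf e_*$ by zeros. The compression of $H/R$ to $\mathbf e_*^\perp$ has a bounded inverse. Hence there is a unique $\mathbf e(x)\in\mathbf e_*+\mathbf e_*^\perp$ with $H\mathbf e=\mathfrak s\,\mathbf e_*$, where $\mathfrak s=\mathbf e^\dagger H\mathbf e$ is the Schur complement. Moreover,
$$
\mathbf e=\mathbf e_*+O(\delta_0+|z-z_0|),\qquad H^{-1}=\frac{\mathbf e\mathbf e^\dagger}{\mathfrak s}+O(1/R).
$$
Because $\mathbf e_x\perp\mathbf e_*$,
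$$
\mathfrak s_x=\mathbf e^\dagger H_x\mathbf e=\chi_0|v(z_0)\mathbf e_*|^2+O(\delta_0+|z-z_0|).
$$
Also $\mathfrak s(x_0)=O(R\delta_0)$. This gives the unique zero $x_*$.

Put $y=x-x_*$ and $\delta_1=\delta_0+|y|/R$. Then
$$
\mathfrak s=\chi_0|q\mathbf e|^2y\,(1+O(\delta_1)),\qquad \varphi\mathbf e=h\,q\mathbf e+O(\delta_1).
$$
Multiply the numerator and denominator of the fraction in (12) by $\mathfrak s/|q\mathbf e|^2$. The fraction becomes
$$
\frac{\mathrm i\,(h+O(\delta_1))}{\chi_0y(1+O(\delta_1))+\frac{\mathrm i}2(1+O(\delta_1))}.
$$
It differs from the claimed expression by $O(\delta_1/(1+|y|))=O(\delta_0)$. The point $y=0$ follows by continuity. ∎

### 5.4 Proof of Theorem 7

Fix the sign of $t$. Around each center take the window
$$
|\xi-\xi_\nu(t)|\le\epsilon|t|^{E_\nu}.
$$
For small $\epsilon$ and large $|t|$, all windows are disjoint.

**Step 1: each diagonal block is uniformly invertible outside its windows.** We show that $D^{-1}HD^{-1}/R$ has a bounded inverse there.

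Where (20) applies, the point $(\xi/R,\tau/R^r)$ lies in a compact set that avoids the origin. For type I, the zeros of $\det\mathcal H$ in this set are given by (17), and the windows exclude a neighborhood of them. For type II with $|\xi|\ge|t|^{1/2}$, we have $\tau/R^3\to0$, and $\mathcal H(\pm1,0)$ is definite.

It remains to consider (21). If the bound fails, it fails along a sequence on which $(\xi/R,\tau/R^3)\to(\hat\xi,\hat\tau)$ and every $\varepsilon_l$ has a limit in $[0,\infty]$. Let $\nu$ be the largest index for which this limit $\hat\varepsilon_\nu$ is finite. Since $R\ge|t|^{1/3}$, we have $\nu\ge l_*$. The fractions in (18) increase strictly, so $\varepsilon_l\to0$ for $l<\nu$, while $\varepsilon_l\to\infty$ for $l>\nu$.

In the limit of (21), eliminate the indices $l>\nu$, which is possible because $\Delta_{\nu+1}\ne0$. The limiting determinant is a nonzero multiple of
$$
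\chi_0\det\mathcal H^{[\nu]}(\hat\xi,\hat\tau)+\hat\varepsilon_\nu\operatorname{sgn}(t)\,\frac{\Delta_\nu}{\Delta_{\nu+1}}\det\mathcal H^{[\nu-1]}(\hat\xi,\hat\tau). \tag{22}
$$
There are three possibilities.

- If $\hat\varepsilon_\nu=0$, then $\hat\tau=0$ and $|\hat\xi|=1$, so (22) is nonzero.
- If $\hat\varepsilon_\nu>0$ and $\nu>l_*$, then again $\hat\tau=0$ and $|\hat\xi|=1$. By (13), the vanishing of (22) is the limiting form of (18).
- If $\hat\varepsilon_\nu>0$ and $\nu=l_*$, then $\hat\tau\ne0$. By homogeneity, the vanishing of (22) says that $\lim\xi/\ell$ is a zero of $\Theta_{l_*}+\kappa\Theta_{l_*-1}$.

In the last two cases, vanishing would force the sequence into a window. The limit is therefore invertible, a contradiction.

**Step 2: the field outside all windows.** Scale the rows and columns of block $b$ by $(R_b^{1/2}D_b)^{-1}$. The diagonal blocks of $H$ then have bounded inverses, and the other blocks are $O((R_bR_{b'})^{-1/2})$. The scaled rows $q$ and $\varphi_j$ are $O(R_b^{-1/2})$. Hence $H$ is invertible. The denominator in (12) has modulus at least one, so
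$$
\tilde u_j/u_j-1=O\big(1/\min_bR_b\big).
$$
This is $O(|t|^{-1/3})$, and it is $O(|t|^{-1/2})$ if all roots are triple. The soliton terms in (19) obey the same bound. For bounded $t$ and large $|x|$, estimate (20) applies to every block and $R_b\asymp|x|$. The same argument then gives $O(1/|x|)$.

**Step 3: the field inside a window.** Replace $R$ by the comparable quantity $|t|^{E_\nu}$, which is independent of $x$, and put $z=\xi/R$.

Every other block has $R_{b'}\asymp|t|$, because the velocities are distinct. Freeze $R_{b'}$ and $D_{b'}$ at the center of the window, and scale that block by $((R_{b'}/R)^{1/2}D_{b'})^{-1}$. By (20), these blocks together form a matrix $RC(x)$ with $C$ and $C^{-1}$ bounded. Their coupling to the chosen block is $O(1)$, and their entries of $q$, $\varphi_j$ and $H_x$ are bounded.

For type I, estimate (20) gives the hypotheses of Lemma 9, with
$$
H_0(z)=\mathcal H(z,\beta\operatorname{sgn}t),\qquad\delta_0=1/R .
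$$
The zero is simple by Lemma 5.

For type II, put $\nu'=\max(\nu,l_*)$. Then $\varepsilon_{\nu'}=1$. The nonzero $\varepsilon_l$ with $l<\nu'$ are negative powers of $|t|$, and those with $l>\nu'$ are positive powers. If $\nu'=l_*$, then $\tau/R^3$ is a constant $\hat\tau$. Otherwise it tends to $\hat\tau=0$ at a power rate.

Thus (21) gives the hypotheses of Lemma 9 with $\delta_0=|t|^{-\delta}$ for some $\delta>0$. Here $\chi_0H_0(z)$ is the sum of $\chi_0\mathcal H^{[\nu']}(z,\hat\tau)$ and the trailing block of $\hat G$ with indices $\ge\nu'$, both extended by zeros. The row is $v=(P_1,\dots,P_{\nu'},0,\dots,0)$. The determinant of $H_0$ is a nonzero multiple of (22), taken with index $\nu'$, $\hat\xi=z$ and $\hat\varepsilon_{\nu'}=1$. Its zero is simple by $(*)$ if $\nu'=l_*$, and by (13) and $\Delta_\nu\ne0$ otherwise.

Lemma 9 now gives exactly one zero of $\det H$ in the window, its stated position, and the corresponding term of (19). The remaining soliton terms obey the bound of Step 2. Decreasing $\delta$ if necessary completes the proof. ∎

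## 6 Representative Solutions

### 6.1 The one-fold plateaus

The profile (16) satisfies
$$
\big|\mathcal U_j-1+h_j(\chi_0)\big|=|h_j(\chi_0)|,\qquad
|\mathcal U_j(y)|^2=1-\frac{k_j\chi_0}{(k_j+\chi_0)^2(\frac14+\chi_0^2y^2)}. \tag{23}
$$
It is dark in component $j$ if $k_j\chi_0>0$, and bright otherwise.

For $m=2$, $d=1$ and $N=1$, we have $\Theta_1=z^3/3+1$. The pure double-root solution is thus asymptotic to one soliton near the curve $\xi^3=-3\beta t$. The plateau $1-2h_j(\chi_0)$ found in [1] is its central value $\mathcal U_j(0)$.

For $m=3$, $d=2$ and $N=1$, we have $\Theta_1=z^5/20+z$. There is exactly one soliton, and it stays within a bounded distance of the line $\xi=0$. The solution tends to the background along every path on which $|\xi|\to\infty$.

The triple-root plateau of [1] is the limit along $\xi=0$, so it equals $\mathcal U_j(y)$ for some finite $y$. By (23), it lies on a fixed circle and **its modulus is never one**. The latter point was left undecided in [1].

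### 6.2 Two solitons at a triple root

For $m=3$, $d=0$ and $N=2$,
$$
\mathcal H_{11}=\xi,\qquad
\mathrm i\mathcal H_{12}=\frac{\xi^4}{24}-\frac{\mathrm i\xi^2\tau}2-\frac{\tau^2}2,\qquad
\mathcal H_{22}=\frac{\xi^7}{252}+\frac{\xi^3\tau^2}3 .
$$
Hence $448\,\Theta_2=z^8+56z^4-112$, and the two centers are
$$
x_\pm(t)=Vt\pm(8\sqrt{14}-28)^{1/4}\,|\beta t|^{1/2}+O(1).
$$

### 6.3 The mixed double–simple sector

If $d=1$ and $\sigma=0$, then $l_*=1$. Under $(*)$, the $N$ exponents are
$$
E_\nu=\frac{2\nu-1}{4\nu-1}=\frac13,\ \frac37,\ \frac5{11},\ \dots
$$

For an explicit case, take $n=2$, $k_1=-k_2=1$, $a_1^2=3$ and $a_2^2=1/9$. The equation $\Lambda=4/9$ has the double root $\chi_0=2$ and the simple root $\chi_s=1/2$. One finds
$$
\gamma=-\tfrac49,\qquad V=c=-\tfrac19,\qquad\beta=-\tfrac1{27},\qquad\Lambda'(\chi_s)=\tfrac83,\qquad w_s=-\tfrac1{72}.
$$
For $N=2$ we have $K_2=1/1575$, and condition $(*)$ means $|\alpha_s|\ne4/3$. The two centers satisfy
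$$
\xi_1^3=\Big(\frac19-\frac{|\alpha_s|^2}{16}\Big)t,\qquad
\xi_2^7=-\frac{175}{20736}\,|\alpha_s|^2t^3 .
$$
An arbitrarily small excitation of the simple root therefore moves the second soliton from the scale $|t|^{1/3}$ to the scale $|t|^{3/7}$. Its limiting shape is unchanged.

## 7 Conclusions and Discussions

On a noncritical plane wave, real branch points of the vector Fokas–Lenells system are double or triple. Their Darboux solutions of every order are globally smooth. Under the hypotheses of Theorem 7, a Jordan block of size $N$ produces exactly $N$ algebraic solitons, and the remainder tends to zero uniformly in space. The one-fold plateaus of [1] are particular values of the soliton profile.

The triple-root law is insensitive to the simple roots. At a double root, a simple root can set the soliton positions even though it leaves no trace in their limiting shape. This produces the exponents (18).

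Three situations are not covered: the critical background $\gamma=0$, superpositions of branch points with equal velocities, and type II data violating $(*)$. For two components, the last exception consists of finitely many values of $|\alpha_s|$ for each background, branch point and choice of $(N,d,\sigma)$. The results concern exact solutions and make no assertion about stability.
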